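\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Short Proof of the Classification of Function Algebras on Homogeneous Subvarieties of Noncommutative Operator Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

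\begin{abstract}
Sampat and Shalit classified the algebras of uniformly continuous noncommutative (nc) functions on matrix-spanning homogeneous subvarieties of injective nc operator balls: two such algebras are completely isometrically isomorphic exactly when a linear isomorphism of the balls carries one subvariety onto the other. We give a short proof that uses only the power series of a bounded nc function and complex analysis in one variable. No map is extended from a subvariety to its ball. Instead, the norm of the ball is read off from the square-zero tuples, all of which lie in the subvariety, and the position of the origin is controlled by one explicit inequality. The proof does not need injectivity, and so it classifies the algebras of all homogeneous subvarieties of all nc operator balls.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Overview}

A homogeneous subvariety $\fV$ of the noncommutative (nc) unit ball of a finite dimensional operator space carries an operator algebra $A(\fV)$, the uniform closure of the free polynomials. Tensor algebras of subproduct systems and universal operator algebras of operator spaces arise in this way, and one would like to know how much of the geometry $A(\fV)$ remembers. Salomon, Shalit and Shamovich \cite{SSS18} answered this for the row ball. Sampat and Shalit \cite[Theorem 6.21]{SS23} answered it for matrix-spanning subvarieties in balls of \emph{injective} operator spaces: the algebra determines the ball, together with the subvariety inside it, up to a linear isomorphism. Their sequel \cite{SS24} obtains the analogue for bounded nc functions under the same hypotheses.

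The proof in \cite{SS23} works by passing to the ambient balls. An isomorphism of algebras induces a nc biholomorphism of the subvarieties. This map is extended to the balls by the interpolation theorem of Ball, Marx and Vinnikov \cite{BMV18}, followed by a completely contractive projection, which is where injectivity enters. The extension is invertible by a nc Cartan uniqueness theorem \cite{SSS18}. It is then adjusted to fix the origin, using the theorem of Braun, Kaup and Upmeier \cite{BKU78} on orbits of automorphism groups. The adjusted map is linear by a theorem of Helton, Klep and McCullough \cite{HKM11}.

We use none of these four theorems, and we never leave the subvarieties. Two observations make this possible. First, a matrix-spanning homogeneous subvariety contains $\left[\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right]$ for \emph{every} $X$ in the ball. A nc map on the subvariety therefore has a linear part that is completely contractive on the whole operator space. Second, it is enough to fix the origin approximately, and a suitable composition of a biholomorphism, its inverse and two rotations moves the image of the origin closer to the origin by a definite factor.

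Both observations have antecedents. Evaluation on upper triangular block matrices is the standard way to differentiate a nc function \cite{HKM11,KVV14}. The composition we use is that of the ``disc trick'' of Shalit and Solel \cite{ShaSol09} and of Davidson, Ramsey and Shalit \cite{DRS11}. Our choice of the rotations is an elementary form of a fact underlying \cite{KU76,BKU78}, namely that the orbit of the origin has complex tangent spaces. Closest to this step is the recent work of Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS26} on bounded and completely bounded isomorphisms, where a ``two-circle trick'' produces origin-fixing maps. Lemma \ref{lem:origin} serves the same purpose and also involves two circle actions. We have not compared the two arguments in detail and claim no priority for that idea. No result of \cite{SS23,SS24,SSSS26} is used in our proofs.

\subsection{Definitions and notation}

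Our terminology is that of \cite{SS23}. We write $\bD$ for the open unit disk.

\subsubsection{\textbf{NC sets and nc maps}}
Let $M_n^d=M_n\otimes\bC^d$ be the space of $d$-tuples of $n\times n$ matrices, and let $\bM^d=\sqcup_n M_n^d$. A \emph{nc set} is a set $\Omega\subseteq\bM^d$ closed under direct sums. Its $n$th level is $\Omega(n)=\Omega\cap M_n^d$, and closures are taken level by level. A map $G:\Omega\to\bM^e$ is a \emph{nc map} if it preserves levels and direct sums, and if $G(S^{-1}XS)=S^{-1}G(X)S$ whenever $X$ and $S^{-1}XS$ are both in $\Omega$. When $e=1$ we call it a \emph{nc function}. A \emph{nc biholomorphism} is a bijective nc map with nc inverse (see also Remark \ref{rem:inverse}).

\subsubsection{\textbf{NC operator balls}}
Given linearly independent Hilbert space operators $Q_1,\dots,Q_d$, put
\[
\|X\|=\Big\|\sum_j X_j\otimes Q_j\Big\|,\qquad \bD_Q=\{X\in\bM^d:\|X\|<1\}.
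\]
The set $\bD_Q$ is a \emph{nc operator ball}. When two balls $\bD_{Q_i}\subset\bM^{d_i}$ are in play, each tuple is measured in the norm of its own space. For a square matrix $T$, the tuple $T\otimes X=(T\otimes X_j)_j$ has norm $\|T\|\|X\|$. A linear map $L:\bC^{d_1}\to\bC^{d_2}$ acts on each level as $\id\otimes L$. It is a \emph{linear isomorphism} of $\bD_{Q_1}$ onto $\bD_{Q_2}$ if it maps one ball bijectively onto the other, that is, if it is a surjective complete isometry.

The one fact that we import from nc function theory is the Taylor expansion at $0$.

\begin{theorem}[{\cite[Theorem 7.21]{KVV14}}]\label{thm:series}
For every bounded nc function $f$ on $\bD_Q$ there are free polynomials $f_k$, homogeneous of degree $k$, such that $f(X)=\sum_{k\ge0}f_k(X)$ for all $X\in\bD_Q$.
\end{theorem}

\subsubsection{\textbf{NC varieties and their algebras}}
A \emph{subvariety} $\fV\subseteq\bD_Q$ is the common zero set, assumed nonempty, of a family of bounded nc functions on $\bD_Q$. It is \emph{homogeneous} if $\lambda\fV\subseteq\fV$ for $|\lambda|\le1$. The algebra $A(\fV)$ is the closure of the free polynomials in $Z_1,\dots,Z_d$ in the supremum norm over $\fV$. Matrices over $A(\fV)$ also carry the supremum norm.

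A subvariety is \emph{matrix-spanning} if, for some $n$, the tuples $(\Theta(X_1),\dots,\Theta(X_d))$ with $X\in\fV(n)$ and $\Theta:M_n\to M_n$ linear span $M_n^d$. Equivalently (cf.\ \cite[Theorem 6.14]{SS23}),
\begin{equation}\label{eq:span}
\text{no nonzero linear form $\textstyle\sum_j c_jZ_j$ vanishes on $\fV$.}
\end{equation}
Indeed, a linear form vanishing on $\fV$ vanishes on all these tuples. Conversely, under \eqref{eq:span} some finite direct sum of points of $\fV$ has linearly independent coordinates, and $\Theta$ can send these to arbitrary matrices.

\subsection{Main results}

Theorem \ref{thm:main} states that for matrix-spanning homogeneous subvarieties $\fV_i\subseteq\bD_{Q_i}$ of arbitrary nc operator balls the following are equivalent:
\begin{enumerate}
\item $A(\fV_1)$ and $A(\fV_2)$ are completely isometrically isomorphic.
\item Some nc biholomorphism of $\bD_{Q_1}$ onto $\bD_{Q_2}$ carries $\fV_1$ onto $\fV_2$.
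\item Some linear isomorphism of $\bD_{Q_1}$ onto $\bD_{Q_2}$ carries $\fV_1$ onto $\fV_2$.
\item $\fV_1$ and $\fV_2$ are nc biholomorphic.
\end{enumerate}
For injective balls, the equivalence of (1)--(3) is the main theorem of \cite{SS23}, and (4) was added in \cite{SS24}. To our knowledge, the statement without injectivity is new.

In Section \ref{sec:maps} we construct the linear part of a nc map. In Section \ref{sec:linear} we prove $(4)\Rightarrow(3)$. In Section \ref{sec:class} we prove $(1)\Rightarrow(4)$, deduce the theorem, and treat subvarieties that are not matrix-spanning. Section \ref{sec:remarks}, which is not needed for the proof, shows that the extension step of \cite{SS23} can fail without injectivity.

\section{\textbf{NC Maps on Homogeneous Subvarieties}}\label{sec:maps}

\subsection{The cone of a subvariety}

The \emph{cone} of a homogeneous subvariety $\fV\subseteq\bD_Q$ is the common zero set $\cC\subseteq\bM^d$ of all homogeneous free polynomials that vanish on $\fV$. It is closed, and it is invariant under scalar multiplication and similarities. We write $\cC_i$ for the cone of $\fV_i$, and we set $N=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$.

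\begin{lemma}\label{lem:cone}
Let $\fV\subseteq\bD_Q$ be a homogeneous subvariety with cone $\cC$.
\begin{enumerate}
\item $\fV=\cC\cap\bD_Q$, and hence $\ol{\fV}=\{X\in\cC:\|X\|\le1\}$.
\item $T\otimes X\in\cC$ for every $X\in\cC$ and every square matrix $T$.
\item If $\fV$ is matrix-spanning, then $N\otimes X\in\cC$ for every $X\in\bM^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\sum f_k$ be one of the functions defining $\fV$. For $X\in\fV$ we have $\sum\lambda^kf_k(X)=f(\lambda X)=0$ on $\bD$, so every $f_k$ vanishes on $\fV$. Thus $f$ vanishes on $\cC\cap\bD_Q$, which gives (1). If $p$ is homogeneous of degree $k$, then $p(T\otimes X)=T^k\otimes p(X)$, which gives (2). It also gives (3), because $N^2=0$ and, by \eqref{eq:span}, the nonzero polynomials defining $\cC$ have degree at least $2$.
\end{proof}

\begin{remark}\label{rem:inverse}
A bijective nc map $G:\fV_1\to\fV_2$ between homogeneous subvarieties automatically has a nc inverse, by an argument from \cite{HKM11}. Only similarities need checking. Suppose that $G(X)S=SG(X')$, and let $R=\left[\begin{smallmatrix}I&\epsilon S\\0&I\end{smallmatrix}\right]$. For small $\epsilon>0$ the tuple $R^{-1}(X\oplus X')R$ lies in $\fV_1$ and has the same image as $X\oplus X'$. The two tuples therefore coincide, which means that $XS=SX'$.
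\end{remark}

\subsection{The linear part of a nc map}

\begin{lemma}\label{lem:linear}
Let $\fV_1\subseteq\bD_{Q_1}$ be a matrix-spanning homogeneous subvariety, and let $G:\fV_1\to\bD_{Q_2}$ be a nc map. There is a complete contraction $L:\bC^{d_1}\to\bC^{d_2}$, the \emph{linear part} of $G$, such that for all $X\in\fV_1$,
\begin{align}
\|G(X)-G(0)-LX\|&\le2\|X\|^2 &&\text{if }\|X\|\le\tfrac12,\label{eq:taylor}\\
\|G(\lambda X)-G(X)\|&\le|\lambda-1|\,\frac{\|X\|}{1-\|X\|} &&\text{if }|\lambda|\le1.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cone}, $N\otimes X\in\fV_1$ for every $X\in\bD_{Q_1}$. Let $g(X)$ be the upper right block of $G(N\otimes X)$. Since $G$ is a nc map, and a block has no larger norm than the whole matrix, $g$ is a nc map from $\bD_{Q_1}$ into $\bD_{Q_2}$. Conjugation by $\diag(\lambda,1)$ turns $N$ into $\lambda N$, so $g(\lambda X)=\lambda g(X)$ for $0<|\lambda|<1$. By Theorem \ref{thm:series}, $g$ is a linear map $L$. It sends one ball into the other, so it is completely contractive.

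The estimates are trivial for $X=0$, so write $X=rU$ with $0<r<1$, $U\in\cC_1(n)$ and $\|U\|=1$. By Lemma \ref{lem:cone}, $G(T\otimes U)\in M_m\otimes M_n^{d_2}$ is defined for every $T\in M_m$ with $\|T\|<1$. Its coefficients with respect to a basis of $M_n^{d_2}$ are nc functions of $T$, and they are bounded because linear functionals are completely bounded. Theorem \ref{thm:series} in one variable gives $c_k\in M_n^{d_2}$ with
\[
G(T\otimes U)=\sum_{k\ge0}T^k\otimes c_k,\qquad\|T\|<1.
\]
Taking $T=0$ and $T=N/2$ shows that $c_0=G(0)$ and $c_1=LU$. Taking $T$ scalar shows that $u(z)=G(zU)=\sum z^kc_k$ is holomorphic on $\bD$ and bounded by $1$. The Cauchy estimate $\|c_k\|\le1$ gives \eqref{eq:taylor}. The Cauchy estimate $\|u'(z)\|\le(1-|z|)^{-1}$, integrated along the segment from $r$ to $\lambda r$, gives \eqref{eq:lip}.
\end{proof}

\section{\textbf{From NC Biholomorphisms to Linear Isomorphisms}}\label{sec:linear}

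In this section $\fV_i\subseteq\bD_{Q_i}$ ($i=1,2$) are matrix-spanning homogeneous subvarieties that are nc biholomorphic. Note that $\|G(0)\|$ is the same at every level, because a nc map $G$ preserves direct sums.

\subsection{Moving the image of the origin}

Rotating the point $G(0)$ slightly displaces it along a short chord. A rotation about $G(0)$, transported from $\fV_1$ by $G$, can then turn this chord so that it points at the origin.

\begin{lemma}\label{lem:origin}
The infimum of $\|G(0)\|$ over all nc biholomorphisms $G:\fV_1\to\fV_2$ is $0$.
\end{lemma}

\begin{proof}
Let $G$ be such a map, with inverse $F$ and linear part $L$. Put $a=G(0)\in\fV_2(1)$, $r=\|a\|$ and $s=(1-r)^2/8$. Choose unimodular scalars $\omega$ and $\eta$ with $\eta(\omega-1)=-s$. Then
\[
H(X)=G\big(\eta\,F(\omega\,G(X))\big)
\]
is a nc biholomorphism of $\fV_1$ onto $\fV_2$. Let $w=F(\omega a)$. Since $F(a)=0$, estimate \eqref{eq:lip} for $F$ gives $\|w\|\le sr/(1-r)\le\frac12$. We have $G(w)=\omega a$ and $G(\eta w)=H(0)$, so \eqref{eq:taylor} at $w$ and at $\eta w$ reads
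\[
\|(\omega-1)a-Lw\|\le2\|w\|^2,\qquad\|H(0)-a-\eta Lw\|\le2\|w\|^2.
\]
Eliminating $Lw$, we get $\|H(0)-(1-s)a\|\le4\|w\|^2\le sr^2/2\le sr/2$. Therefore
\[
\|H(0)\|\le r\Big(1-\frac{(1-r)^2}{16}\Big).
\]
Letting $r$ tend to the infimum $\rho<1$, we obtain $\rho\le\rho\big(1-(1-\rho)^2/16\big)$, so $\rho=0$.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:linear}
There is a linear isomorphism $L:\bD_{Q_1}\to\bD_{Q_2}$ with $L(\fV_1)=\fV_2$.
\end{proposition}

\begin{proof}
Choose nc biholomorphisms $G_k:\fV_1\to\fV_2$ with $G_k(0)\to0$, and let $F_k=G_k^{-1}$. Estimate \eqref{eq:lip} for $F_k$, with $X=G_k(0)$ and $\lambda=0$, shows that $F_k(0)\to0$ as well. Choose positive numbers $t_k\to0$ such that $\|G_k(0)\|\le t_k^2$ and $\|F_k(0)\|\le t_k^2$. After passing to a subsequence, the linear parts $L_k$ of $G_k$ and $K_k$ of $F_k$ converge to complete contractions $L$ and $K$.

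If $X_k\to X$ in $\cC_1(n)$, then for large $k$ estimate \eqref{eq:taylor} gives
\[
\|t_k^{-1}G_k(t_kX_k)-L_kX_k\|\le t_k(1+2\|X_k\|^2),
\]
so $t_k^{-1}G_k(t_kX_k)\to LX$. In the same way, $t_k^{-1}F_k(t_kY_k)\to KY$ whenever $Y_k\to Y$ in $\cC_2(n)$.

Now fix $X\in\cC_1$. The tuples $Y_k=t_k^{-1}G_k(t_kX)$, defined for large $k$, lie in $\cC_2$ and converge to $LX$. Hence $LX\in\cC_2$, and
\[
X=t_k^{-1}F_k(t_kY_k)\longrightarrow KLX.
\]
Thus $L(\cC_1)\subseteq\cC_2$ and $KL=\id$ on $\cC_1$. Since $\cC_1$ contains $N\otimes x$ for every $x\in\bC^{d_1}$, we have $KL=\id$ everywhere. By symmetry, $K(\cC_2)\subseteq\cC_1$ and $LK=\id$. So $L$ is a surjective complete isometry with $L(\cC_1)=\cC_2$, and $L(\fV_1)=\fV_2$ by Lemma \ref{lem:cone}.
\end{proof}

\section{\textbf{Classification of the Algebras $A(\fV)$}}\label{sec:class}

\subsection{Isomorphisms induce nc biholomorphisms}

The next statement is contained in \cite[Theorem 6.1]{SS23}. We keep the maximum modulus argument used there, but we avoid identifying $A(\fV)$ with a quotient of $A(\bD_Q)$, and with it the interpolation theorem.

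\begin{proposition}\label{prop:alg}
Let $\fV_i\subseteq\bD_{Q_i}$ be homogeneous subvarieties. If $\alpha:A(\fV_1)\to A(\fV_2)$ is a completely isometric isomorphism, then $\alpha(f)=f\circ F$ for a nc biholomorphism $F:\fV_2\to\fV_1$.
\end{proposition}

\begin{proof}
Each element of $A(\fV_i)$ is a uniform limit of polynomials. It therefore extends continuously to $\ol{\fV_i}$ with the same norm, and it is holomorphic on the disk $\{\lambda X:\lambda\in\bD\}$ for each $X\in\ol{\fV_i}$. Define $F=(\alpha(Z_1),\dots,\alpha(Z_{d_1}))$ on $\ol{\fV_2}$, and let $Y\in\ol{\fV_2}$. Write $Q_{1,j}$ for the operators defining $\bD_{Q_1}$. Since $\alpha$ is completely contractive,
\[
\|F(Y)\|=\Big\|\sum_j\alpha(Z_j)(Y)\otimes Q_{1,j}\Big\|\le\sup_{X\in\fV_1}\Big\|\sum_jX_j\otimes Q_{1,j}\Big\|\le1
\]
(check this on finite dimensional compressions of the $Q_{1,j}$). Since $\alpha$ is a unital homomorphism, $p(F(Y))=\alpha(p)(Y)$ for every polynomial $p$, so $F(Y)\in\cC_1$. Thus $F$ is a nc map of $\ol{\fV_2}$ into $\ol{\fV_1}$, and $\alpha(f)=f\circ F$ for all $f$ by density. Likewise $\alpha^{-1}$ is composition with a nc map $G:\ol{\fV_1}\to\ol{\fV_2}$. Applying $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ to the coordinate functions shows that $G=F^{-1}$.

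It remains to see that $F$ and $G$ preserve the open balls. Let $X\in\ol{\fV_1}$. The maximum modulus principle, applied after a norming functional, shows that the continuous function $\lambda\mapsto\|G(\lambda X)\|$ on $\ol{\bD}$ is either identically $1$ or less than $1$ throughout $\bD$. For $X=F(0)$ it vanishes at $\lambda=1$, so $\|G(0)\|<1$. The second alternative therefore holds for every $X$, and $G(\fV_1)\subseteq\fV_2$. By symmetry, $F(\fV_2)\subseteq\fV_1$.
\end{proof}

\subsection{The main classification result}

\begin{theorem}\label{thm:main}
Let $\fV_1\subseteq\bD_{Q_1}$ and $\fV_2\subseteq\bD_{Q_2}$ be matrix-spanning homogeneous subvarieties of nc operator balls, not necessarily injective. The following are equivalent:
\begin{enumerate}
\item $A(\fV_1)$ and $A(\fV_2)$ are completely isometrically isomorphic.
\item Some nc biholomorphism $G:\bD_{Q_1}\to\bD_{Q_2}$ satisfies $G(\fV_1)=\fV_2$.
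\item Some linear isomorphism $L:\bD_{Q_1}\to\bD_{Q_2}$ satisfies $L(\fV_1)=\fV_2$.
\item $\fV_1$ and $\fV_2$ are nc biholomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:alg} gives $(1)\Rightarrow(4)$, and Proposition \ref{prop:linear} gives $(4)\Rightarrow(3)$. The implications $(3)\Rightarrow(2)\Rightarrow(4)$ are immediate. If (3) holds, then $f\mapsto f\circ L^{-1}$ maps the polynomials onto the polynomials and preserves all matrix supremum norms, which gives (1).
\end{proof}

A subspace of an injective operator space need not be injective, and for this reason the theorem of \cite{SS23} could not be applied to the smallest ball containing a given subvariety. Theorem \ref{thm:main} can.

\begin{corollary}\label{cor:all}
Let $\fV_i\subseteq\bD_{Q_i}$ be any two homogeneous subvarieties. Let $W_i\subseteq\bC^{d_i}$ be the common kernel of the linear forms that vanish on $\fV_i$, with the matrix norms given by $Q_i$. The following are equivalent:
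\begin{enumerate}
\item $A(\fV_1)$ and $A(\fV_2)$ are completely isometrically isomorphic.
\item $\fV_1$ and $\fV_2$ are nc biholomorphic.
\item Some complete isometry of $W_1$ onto $W_2$ carries $\fV_1$ onto $\fV_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If one of the $W_i$ is zero, each condition says that the other is zero too. Otherwise, $\fV_i$ is a homogeneous subvariety of the nc unit ball of $W_i$, and it satisfies \eqref{eq:span} there. Passing to this ball does not change $A(\fV_i)$, so Theorem \ref{thm:main} applies.
\end{proof}

In particular, the uniform continuity required of the biholomorphism in \cite[Theorem 6.1(3)]{SS23} can be omitted from that criterion.

\section{\textbf{Concluding Remarks}}\label{sec:remarks}

On the way to their classification, Sampat and Shalit prove that for injective balls \emph{every} nc biholomorphism between matrix-spanning homogeneous subvarieties extends to the balls \cite[Theorem 6.12]{SS23}. We have neither used nor reproved this. Unlike the classification, it is false for general balls, so the extension step could not have led to Theorem \ref{thm:main}.

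\begin{example}
Let $Q(Z)=\left[\begin{smallmatrix}Z_1&Z_2\\Z_2&Z_3\end{smallmatrix}\right]$, and let $\fV\subset\bD_Q$ consist of the commuting triples. It is homogeneous, and it is matrix-spanning because $\fV(1)=\bD_Q(1)$. Put $\phi(z)=(2z+1)/(2+z)$, an automorphism of $\bD$. For $X\in\fV$, the strict contraction $\phi(Q(X))$ is a symmetric $2\times2$ matrix over the commutative unital algebra generated by $X$, and so is $\phi^{-1}(Q(X))$. Hence $Q(G(X))=\phi(Q(X))$ defines a nc biholomorphism $G:\fV\to\fV$.

Suppose that $G$ extends to a nc map $\widetilde G:\bD_Q\to\bD_Q$, and set $H(X)=\phi^{-1}(Q(\widetilde G(X)))$. Then $\|H\|\le1$ and $H=Q$ on the first level, so the power series of $H$ is $Q$ plus terms of degree at least $2$. Let $A$ and $B$ be anticommuting selfadjoint unitary matrices, and let $U=(iA,B,-iA)/\sqrt2$. Then $Q(U)$ is unitary, so Parseval's identity forces $H(\lambda U)=\lambda Q(U)$ for $\lambda\in\bD$. Thus $\phi(\lambda Q(U))=Q(\widetilde G(\lambda U))$ has equal off-diagonal blocks for all $\lambda\in\bD$. Since $\phi''(0)\ne0$, so does $Q(U)^2$. But the off-diagonal blocks of $Q(U)^2$ are $iAB$ and $-iAB$, a contradiction.
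\end{example}

\end{document}
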